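\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Ghost-Free Dynamics for the Projective Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the projective Gauss-Bonnet action of Thomas-Whitehead gravity
has ghosts once the metric is allowed to fluctuate. In four or more dimensions,
no parity-even function of the projective curvature alone has a healthy flat
vacuum, and polynomial two-derivative repairs carry an extra nonlinear mode.
By using the non-metricity of the projective connection as a second frame
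field, we construct an action that avoids both obstructions. It is equivalent
to a Hassan-Rosen bimetric model. In four dimensions it has exactly seven
degrees of freedom at the nonlinear level, and the diffeomorphism field is a
massive spin-two particle of positive energy. In two dimensions it returns the
coupling of the Polyakov metric to a coadjoint element.
\end{abstract}

\section{Summary of Paper}

A coadjoint element $\cD$ of the Virasoro algebra couples to the metric of
Polyakov's two-dimensional gravity \cite{RR}. Brensinger and Rodgers \cite{BR}
identified this \emph{diffeomorphism field} with a component of the
Thomas-Whitehead (TW) projective connection \cite{TW}, which exists over a
spacetime of any dimension $m$. For its dynamics they proposed a projective
Gauss-Bonnet action, on which the later theory has been built
\cite{DE,GS,GSV,FGRZ,BQR}. That action avoids higher derivatives of the metric,
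but this does not decide whether its modes have positive energy. We take up two
questions: 1) Is the projective Gauss-Bonnet action, or a simple modification
of it, free of ghosts? and 2) If not, is there an action for the same fields,
built from the same geometry, that is?

The answer to the first question is no. For $m\ge4$ we show that no parity-even
function of the projective curvature has a flat vacuum with a healthy graviton.
For the Gauss-Bonnet action we also exhibit the instability on curved vacua and
in the Palatini formulation. We then allow two-derivative actions with arbitrary
polynomial dependence on the diffeomorphism field. Whenever such an action
describes a graviton and a massive spin-two field at linear order, it has an
additional mode at the nonlinear level.

The answer to the second question is yes. The TW connection does not preserve
the metric on the Thomas cone, and its non-metricity defines a second frame
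field whose torsion is the projective Cotton-York tensor. Contracting the
projective curvature with this frame gives the action in Eq.(\ref{action}).
We prove that it is a bimetric action of Hassan-Rosen type, so that the known
constraint analysis of those theories applies to it. For every $m\ge3$ we find
a vacuum without ghosts or tachyons and compute the mass of the diffeomorphism
field. The action has as many couplings as the Gauss-Bonnet theory with a
cosmological constant, and its mass term comes from the curvature.

\section{Review of Projective Curvature and Spin-Two Fields}

\subsection{The Thomas-Whitehead Connection and Action}

Let $g_{ab}$ be a metric of signature $(-+\cdots+)$ on an $m$-dimensional
manifold $\mathcal M$. The Thomas cone $\mathcal N$ has coordinates
$x^\alpha=(x^a,\lambda)$ and fundamental vector
$\Upsilon=\lambda\partial_\lambda$. The nonzero coefficients of the TW
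connection are
\begin{equation}
\tilde\Gamma^a{}_{bc}=\Pi^a{}_{bc},\qquad
\tilde\Gamma^\lambda{}_{ab}=\lambda\cD_{ab},\qquad
\tilde\Gamma^a{}_{\lambda b}=\tilde\Gamma^a{}_{b\lambda}=\lambda^{-1}\delta^a_b .
\label{connection}
\end{equation}
As in \cite{BR}, the projective class $\Pi$ is that of the Levi-Civita
connection $\nabla$ of $g$, unless we say otherwise. On $\mathcal N$ we use the
covariant metric of \cite{GS},
\begin{equation}
G=g+\nu\,\vartheta\otimes\vartheta,\qquad
\vartheta=\frac{d\lambda}{\lambda}-\frac{d\ln\sqrt{-g}}{m+1}.
\label{conemetric}
\end{equation}
The constant $\nu\neq0$ has the dimension of area, and we allow either sign.
Both $\tilde\nabla$ and $G$ are projectively invariant, and hence so is every
tensor made from them.

We compute in coordinates where $\det g$ is constant. There $\Pi$ equals the
Levi-Civita connection and $\cD_{ab}$ equals a symmetric tensor $P_{ab}$, the
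projective Schouten tensor. The nonzero curvature components are
\begin{align}
K^a{}_{bcd}&=R^a{}_{bcd}+\delta^a_cP_{db}-\delta^a_dP_{cb},\label{curv}\\
K^\lambda{}_{bcd}&=\lambda K_{bcd},\qquad
K_{bcd}=\nabla_cP_{db}-\nabla_dP_{cb},\label{cotton}
\end{align}
where $K_{bcd}$ is the projective Cotton-York tensor. Latin indices are moved
with $g$. We set $K_{bd}=K^a{}_{bad}$, whose trace is $K=R+(m-1)\tr P$.
After the $\lambda$ integration is absorbed into the couplings, the Lagrangian
of TW gravity is
\begin{equation}
\cL_{\rm TW}=\alpha_0K-2\Lambda+\beta_0\left(K^2-4K_{ab}K^{ab}
+K_{abcd}K^{abcd}+\nu K_{abc}K^{abc}\right),
\label{TW}
\end{equation}
with $\alpha_0,\beta_0\ne0$. The cone metric used in \cite{BR} leads to the same
expression, with $\nu=\lambda_0^2/54$ in the notation of that paper. Writing
$\cL_{\rm GB}$ for the Gauss-Bonnet scalar of $g$, the bracket expands to
\begin{multline}
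\cL_{\rm GB}-4(2m-3)R^{ab}P_{ab}+2(m-1)R\tr P\\
-2(m-1)(2m-3)P_{ab}P^{ab}+(m-1)^2(\tr P)^2+\nu K_{abc}K^{abc}.
\label{expanded}
\end{multline}

The closest work on the spectrum is that of Fiedorowicz, Grover, Rodgers and
Zenger \cite{FGRZ}. They decomposed the fluctuations of $P_{ab}$ on a fixed
Minkowski metric and found tachyonic tensor and vector modes. The constraint
analysis of the dynamical field in \cite{BQR} is two-dimensional and also uses a
background metric. In what follows the metric is dynamical.

\subsection{Fierz-Pauli and Bimetric Actions}

On a background of constant sectional curvature $k$, let $\sE h$ be the
linearization of $R_{ab}-\frac12Rg_{ab}+\frac12(m-1)(m-2)k\,g_{ab}$ under
$\delta g=h$. The operator $\sE$ is formally self-adjoint. On flat space the
quadratic part of $\sqrt{-g}R$ is $-\frac12h\cdot\sE h$, up to a divergence. The
Fierz-Pauli Lagrangian \cite{FP}
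\begin{equation}
-\frac{\kappa}{2}\,\phi\cdot\sE\phi
-\frac{\kappa M^2}{4}\left(\phi_{ab}\phi^{ab}-(\tr\phi)^2\right)
\label{FP}
\end{equation}
describes a spin-two particle of mass $M$ and positive energy when $\kappa>0$
and $M^2>0$. Interactions usually destroy one of its constraints and release an
extra mode, as found by Boulware and Deser \cite{BD}.

The potential that avoids this is due to de Rham, Gabadadze and Tolley
\cite{dRGT}, and was extended to two dynamical metrics by Hassan and Rosen.
Let $e_j$ be the elementary symmetric polynomials of the eigenvalues of a
matrix, and consider
\begin{equation}
\int d^mx\left[\kappa_1\sqrt{-g}\,R(g)+\kappa_2\sqrt{-f}\,R(f)
+\sqrt{-g}\sum_{j=0}^m u_j\,e_j\big(\sqrt{g^{-1}f}\,\big)\right],
\label{HR}
\end{equation}
with constants $u_j$ and the real principal square root. We will use the
following published result \cite{HR,HL}. For $m=4$, with the two metrics
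interacting, Eq.(\ref{HR}) has four first class constraints and two further
constraints that remove the Boulware-Deser mode and its momentum. It therefore
has seven degrees of freedom at the nonlinear level. Matter may be minimally
coupled to $g$. The first of the two further constraints was obtained for
general $m$ in \cite{HiR}.

\section{Obstructions to Projective Dynamics}

By a vacuum we mean a solution in which $g$ has constant curvature $k$ and
$P_{ab}=\mu g_{ab}$ with constant $\mu$. The fluctuations are
$h_{ab}=\delta g_{ab}$ and $p_{ab}=P_{ab}-\mu g_{ab}$, where the full metric is
used in the definition of $p$.

\subsection{Actions Built from the Curvature Alone}\label{curvonly}

Let $m\ge4$, and let $\cL$ be any smooth parity-even scalar function of
$K_{abcd}$, $K_{abc}$ and the metric. This includes Eq.(\ref{TW}) and the
higher Lovelock-type terms suggested in \cite{GS}. We will show that
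\emph{on a flat vacuum, either the linearized equations leave a helicity-two
mode undetermined, or the helicity-two propagator has a massless ghost.}

The reason is that $\tr P$ enters the curvature only together with $R$. By
Eq.(\ref{curv}), the pure trace part of $K_{abcd}$ is
$K(g_{ac}g_{bd}-g_{ad}g_{bc})/m(m-1)$. The remainder is linear in the Weyl
tensor and the trace-free parts of $R_{ab}$ and $P_{ab}$. These three tensors
and $K_{abc}$ vanish on a vacuum, and no scalar is linear in them. Thus
\begin{equation}
\cL=\cL_0(K)+(\text{terms at least quadratic in these four tensors}).
\end{equation}
On a vacuum the $P$ equation gives $\cL_0'=0$, and the metric equation then
gives $\cL_0=0$:
\begin{equation}
\cL_0(K)=\cL_0'(K)=0\qquad\text{at}\quad K=m(m-1)(k+\mu).
\label{vac}
\end{equation}
On flat space $\cL_0'$ is also the coefficient of the Einstein-Hilbert term. The
$P$ equation therefore removes that term, and the quadratic action is a
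quadratic form in the linearized curvatures.

Take fields that depend on $(t,x^1)$ and are trace-free, with components only in
the other $m-2$ directions. These helicity-two modes are gauge invariant, and
they decouple from all others by rotational symmetry. For them $\delta K=0$,
$\delta R_{ab}=-\frac12\Box h_{ab}$, and $K_{abc}$ is trace-free. Up to
divergences, $K_{abc}K^{abc}=-2p\cdot\Box p$ and the square of the Weyl tensor
is a multiple of $(\Box h)^2$. The Cotton-York tensor has an odd number of
indices, so it has no cross terms with the other tensors. Hence
\begin{equation}
\cL^{(2)}=\frac12\begin{pmatrix}h&p\end{pmatrix}\bK(\Box)
\begin{pmatrix}h\\p\end{pmatrix},\qquad
\bK(z)=\begin{pmatrix}b_1z^2&b_2z\\ b_2z&b_3z-b_4\end{pmatrix}
\label{TT}
\end{equation}
for some constants $b_i$. Its determinant is $z^2\Delta(z)$, with
$\Delta=b_1(b_3z-b_4)-b_2^2$.

If $\Delta\equiv0$, then $\bK$ has a polynomial null vector, and the solutions
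contain an arbitrary function of $(t,x^1)$. Otherwise the propagator $\bK^{-1}$
exists and has a pole at $z=0$. A pole of order two or more is a multipole
ghost. Suppose that the pole is simple, with residue matrix $\varrho$. Then
$\det\bK^{-1}=1/(z^2\Delta)$ has at most a double pole, so $\Delta(0)\ne0$ and
$\det\varrho=1/\Delta(0)\neq0$. But $(\bK^{-1})_{22}=b_1/\Delta$ is regular at
$z=0$, so $\varrho_{22}=0$ and $\det\varrho=-\varrho_{12}^2<0$. The residue is
indefinite, and one of the two massless modes has negative energy. This proves
the claim.

The argument by residues is familiar from quadratic gravity \cite{Stelle}. Here
the ghost is present even when $b_1=0$ and the equations are of second order.

\subsection{The Projective Gauss-Bonnet Action}

For Eq.(\ref{TW}) one has
\begin{equation}
\cL_0=-2\Lambda+\alpha_0K+\beta_0\frac{(m-2)(m-3)}{m(m-1)}K^2 .
\end{equation}
By Eq.(\ref{vac}) there is no vacuum for $m=2,3$. For $m\ge4$ there is one
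allowed value of $\Lambda$, and the vacua are given by
\begin{equation}
k+\mu=-\frac{\alpha_0}{2\beta_0(m-2)(m-3)}.
\label{family}
\end{equation}
For $m=4$ this is the known family quoted in \cite{FGRZ}.

\subsubsection*{Flat vacuum}

From Eq.(\ref{expanded}) we read off $b_1=0$, $b_2=2\beta_0(2m-3)$,
$b_3=-4\beta_0\nu$ and $b_4=4\beta_0(m-1)(2m-3)$. The graviton propagator is
\begin{equation}
(\bK^{-1})_{11}=\frac{\nu z+(m-1)(2m-3)}{\beta_0(2m-3)^2\,z^2},
\end{equation}
which is a dipole ghost for all values of the couplings. If the metric is
frozen, only $\bK_{22}$ remains. For $m=4$ its zero at $z=-15/\nu$ is the tensor
tachyon of \cite{FGRZ}. With a dynamical metric that point is not a pole.

\subsubsection*{Curved vacua}

Let $k\neq0$ and substitute $P=\mu g+p$ in Eq.(\ref{expanded}). The terms
without $p$ form an Einstein-Gauss-Bonnet Lagrangian, in which $R$ has the
coefficient $A_0=\alpha_0+2\beta_0(m-2)(m-3)\mu$. Its quadratic part is
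$-\frac12A\,h\cdot\sE h$ with $A=A_0+2\beta_0(m-3)(m-4)k$ \cite{BD85}. By
Eq.(\ref{family}),
\begin{equation}
A=-4\beta_0(m-3)k\ne0 .
\end{equation}
The terms linear in $p$ give $q\cdot\sE h$, where
$q_{ab}=4\beta_0\left(g_{ab}\tr p-(2m-3)p_{ab}\right)$. The field $h-q/A$
therefore decouples, and leaves
\begin{equation}
\cL_p=\frac1{2A}\,q\cdot\sE q+\beta_0\nu K_{abc}K^{abc}
+(\text{terms without derivatives}).
\end{equation}
In an orthonormal frame with spatial indices $i,j$, the part of $\cL_p$ that is
quadratic in time derivatives is
\begin{equation}
-\frac{1}{4A}\left(\dot q_{ij}\dot q_{ij}-(\dot q_{ii})^2\right)
+2\beta_0\nu\left(\dot p_{0i}\dot p_{0i}-\dot p_{ij}\dot p_{ij}\right).
\end{equation}
Since $q_{ii}$ contains $p_{00}$, we may use as independent variables $p_{0i}$,
$p_{ii}$, $q_{ii}$ and the trace-free part of $p_{ij}$. The form is then
diagonal, with respective coefficients
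\begin{equation}
2\beta_0\nu,\qquad-\frac{2\beta_0\nu}{m-1},\qquad\frac{m-2}{4A(m-1)},\qquad
-2\beta_0\nu-\frac{4\beta_0^2(2m-3)^2}{A}.
\end{equation}
All four are nonzero except at the single curvature
$k=(2m-3)^2/\big(2(m-3)\nu\big)$, which we do not analyze. At every other
$k\neq0$ there are no constraints on $p$. The first two coefficients have
opposite signs, so the kinetic energy is unbounded below.

\subsubsection*{Palatini formulation}

In \cite{GS,GSV} the projective class is an independent field. In
Eqs.(\ref{curv}) and (\ref{cotton}) the Levi-Civita connection is then shifted
by a tensor $C^a{}_{bc}=C^a{}_{cb}$ with $C^a{}_{ab}=0$. On the flat vacuum,
consider the spatially homogeneous modes
\begin{equation}
C_{i0j}=C_{ij0}=B_{ij}(t),\qquad C_{ijk}=X_{ijk}(t).
\end{equation}
Here $B$ is antisymmetric, while $X$ is trace-free and has no totally symmetric
part. Each of these representations of $O(m-1)$ occurs only once among $h$, $p$
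and $C$, so these modes decouple.

The derivative of $\cL_{\rm TW}$ with respect to $K^a{}_{bcd}$ on the vacuum is
an invariant tensor proportional to $\cL_0'$, and so vanishes. We therefore need
only the linearized curvatures,
\begin{equation}
\delta K^i{}_{00j}=\dot B_{ij},\quad \delta K^i{}_{j0k}=\dot X_{ijk},\quad
\delta K_{ab}=0,\quad K_{bcd}=\mu\,(C_{cdb}-C_{dcb}).
\end{equation}
Using $X_{ijk}X_{jik}=-\frac12X^2$ one finds
$K_{abc}K^{abc}=\mu^2(3X^2-6B^2)$, and hence
\begin{equation}
\cL^{(2)}=2\beta_0\left(\dot B^2-3\nu\mu^2B^2\right)
-2\beta_0\left(\dot X^2-\tfrac32\nu\mu^2X^2\right).
\end{equation}
Here $\mu\ne0$ by Eq.(\ref{family}). For $\nu>0$ these are oscillators with
energies of opposite sign, and for $\nu<0$ both grow exponentially. Freeing the
connection does not cure the theory. Related instabilities of other
metric-affine actions are discussed in \cite{BJD}.

\subsection{Polynomial Actions}\label{poly}

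To escape Section \ref{curvonly}, the action must depend on $P_{ab}$ outside the
curvature. The natural class to try is
\begin{equation}
\cL=-V(P)+\mathcal A^{abcd}(P)R_{abcd}
+\mathcal B^{abcdef}(P)K_{abc}K_{def}+\beta_0\cL_{\rm GB},
\label{polyL}
\end{equation}
where $V$, $\mathcal A$ and $\mathcal B$ are built from $g$ and $P$ and are
polynomials of any degree in $P$. Eq.(\ref{TW}) is of this form. Let $m\geq3$,
and suppose that the linear theory has been repaired. By this we mean that there
is a flat vacuum, and an invertible substitution
\begin{equation}
h'=h+c_1p+c_2\,\eta\tr p,\qquad \phi=c_3p+c_4\,\eta\tr p,
\end{equation}
that turns the quadratic Lagrangian into $-\frac12\kappa'h'\cdot\sE h'$ plus
Eq.(\ref{FP}), with $\kappa',\kappa,M^2>0$.

We test the nonlinear theory on spatially flat Robertson-Walker metrics with
dust. Homogeneous tests of this kind have been used to exclude new kinetic terms
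in massive and bimetric gravity \cite{dRMT}. In general relativity these
solutions have two parameters, the initial values of the scale factor $a$ and of
$\dot a$. The dust density is then fixed by the Hamiltonian constraint. A
Fierz-Pauli field has no homogeneous isotropic mode, and should add nothing to
this count. We will show that, nevertheless, \emph{every such polynomial action
has families of these solutions with at least four parameters, with initial data
arbitrarily close to the vacuum.}

Put $n=m-1$, $H=\dot a/a$ and $p^a{}_b={\rm diag}(y,x,\dots,x)$. In an
orthonormal frame the independent Riemann components are $\dot H+H^2$ and $H^2$,
and the Cotton-York tensor is given by
\begin{equation}
K_{i0j}=\big(\dot x+H(x-y)\big)\delta_{ij}.
\label{FRWcotton}
\end{equation}
Let $F(x,y)$ be the coefficient of $\dot H$ in $\cL$. After integration by parts
the reduced Lagrangian at unit lapse is
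\begin{equation}
L=a^n\left[JH^2-F_xH\dot x-F_yH\dot y+N\big(\dot x+H(x-y)\big)^2
+\gamma H^4-V\right].
\label{mini}
\end{equation}
Here $J,F,N,V$ are polynomials in $(x,y)$, $\gamma$ is a constant, and
subscripts denote derivatives. The lapse equation sets the Hamiltonian of $L$
equal to minus the conserved dust energy. We must therefore count the solutions
of Eq.(\ref{mini}) that have negative Hamiltonian.

First we use the hypothesis on the linear theory. On these fields its kinetic
term is a negative combination of the squares of $\dot h'_{ii}$ and
$\dot\phi_{ii}$. Eq.(\ref{mini}) has no $\dot y^2$ term, so neither $h'_{ii}$
nor $\phi_{ii}$ contains $y$. By invertibility, $\phi_{ii}$ is a nonzero
multiple of $x$ and $\phi_{00}$ contains $y$. The Fierz-Pauli mass term depends
on $\phi_{00}$ only through the product $\phi_{00}\phi_{ii}$. It follows that at
the vacuum the kinetic form in $(H,\dot x)$ is negative definite, and that
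\begin{equation}
N(0,0)<0,\qquad V_{xy}(0,0)\ne0 .
\label{hyp}
\end{equation}
The vacuum equations also give $V=V_x=V_y=0$ at the origin.

Suppose first that $F_y\not\equiv0$. The Hessian of $L/a^n$ in
$(H,\dot x,\dot y)$ has determinant $-2NF_y^2$, which is nonzero at points
arbitrarily close to the origin. Choose a small $H\neq0$, take
$\dot x=\dot y=0$, and then take such a point close enough to the origin. The
Hamiltonian is negative there and the equations are regular. The nearby
solutions have six parameters.

Now suppose that $F=F(x)$, so that $y$ is auxiliary. Write the terms of $L/a^n$
quadratic in $v=(H,\dot x)$ as $\frac12v^T\bA(x,y)v$. Then
\begin{equation}
\bA_{22}=2N,\qquad \bA_{12}=2N(x-y)-F_x(x),
\label{entries}
\end{equation}
and $\bA_0=\bA(0,0)$ is negative definite. Denote the momenta of $(\ln a,x)$ by
$a^n\pi$. The Hamiltonian is $a^nW$, where
\begin{equation}
W(x,y,\pi)=V+\tfrac12\pi^T\bA^{-1}\pi+O(\pi^4)
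\end{equation}
is analytic near the origin and even in $\pi$. By Eq.(\ref{hyp}), the $y$
equation $W_y=0$ defines an analytic hypersurface $x=\psi(y,\pi)$ through the
origin. On it $W<0$ for $y=0$ and small $\pi\ne0$, because there $x=O(\pi^2)$
and $V=O(\pi^4)$.

If $W_{yy}$ does not vanish identically on this hypersurface, then by
analyticity it is nonzero on a dense subset. That subset includes points with
$W<0$ arbitrarily close to the origin. Near such a point $W_y=0$ determines $y$
and leaves $(a,x,\pi)$ unconstrained. The solutions then have four parameters.

It remains to exclude $W_{yy}\equiv0$ on the hypersurface. In that case
$\psi_y=-W_{yy}/W_{xy}=0$, so $\psi=-\frac12\pi^T\Psi\pi+O(\pi^4)$ for a constant
symmetric matrix $\Psi$. The terms of order $\pi^2$ in $W_y(\psi,y,\pi)=0$ give
$\partial_y\bA^{-1}(0,y)=V_{xy}(0,y)\Psi$. Integrating,
\begin{equation}
\bA^{-1}(0,y)=\bA_0^{-1}+u(y)\Psi,\qquad u(y)=V_x(0,y),
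\end{equation}
where $u$ is a nonconstant polynomial. Thus $\bA(0,y)$ and its inverse are both
polynomial in $y$, and their determinants must be constant. This gives
$\det(1+u\bA_0\Psi)=1$ for all $u$, so both eigenvalues of $\bA_0\Psi$ vanish.
Since $\bA_0$ is definite and $\Psi$ is symmetric, $\bA_0\Psi$ is
diagonalizable. Hence $\Psi=0$, and $\bA(0,y)$ is constant. By
Eq.(\ref{entries}), $N(0,y)$ is then a nonzero constant, and
$\bA_{12}(0,y)=-2Ny-F_x(0)$ is not constant. This contradiction proves the
claim.

The additional mode is absent from the linear spectrum, which is the
Boulware-Deser pathology. It comes from the term $Hy$ in the Cotton-York tensor,
Eq.(\ref{FRWcotton}), for which no polynomial coefficients can compensate.

\section{Ghost-Free Projective Gravity}

We now look for an action that depends on $P_{ab}$ outside the curvature, and
not polynomially. The geometry of the Thomas cone contains the tensor that is
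needed.

\subsection{Non-Metricity and the Action}

Define on $\mathcal N$
\begin{equation}
S_{\alpha\beta}=-\Upsilon^\gamma\,\tilde\nabla_\alpha G_{\beta\gamma}.
\end{equation}
From Eqs.(\ref{connection}) and (\ref{conemetric}),
\begin{equation}
S_{ab}=\lambda\left(\tilde\Gamma^\lambda{}_{ab}G_{\lambda\lambda}
+\tilde\Gamma^c{}_{a\lambda}g_{bc}\right)=g_{ab}+\nu P_{ab},
\end{equation}
while $S_{a\lambda}=S_{\lambda a}=0$ and
$S_{\lambda\lambda}=2G_{\lambda\lambda}$. We write $S$ for the $m\times m$
matrix $\delta^a_b+\nu P^a{}_b$, and $Z=S^{-1}$. We work on the open set of
fields where the eigenvalues of $S$ have positive real part. This set contains
$P=0$. Let
\begin{equation}
T_{abc}=\nu K_{ade}Z^d{}_bZ^e{}_c,\qquad T_c=T^a{}_{ac},\qquad
\cT=\tfrac14T_{abc}T^{abc}+\tfrac12T_{abc}T^{bac}-T_aT^a .
\end{equation}
Our action is
\begin{equation}
\boxed{\;I=\int d^mx\sqrt{-g}\left[\kappa_1K-2\Lambda
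+\kappa_2\det S\left(Z^c{}_aZ^d{}_b\,K^{ab}{}_{cd}-\cT\right)\right]\;}
\label{action}
\end{equation}
with $\kappa_1,\kappa_2>0$.

The Lagrangian is a $\lambda$-independent scalar on $\mathcal N$. Indeed, if
$Z^\alpha{}_\beta$ is the inverse of $S^\alpha{}_\beta$, its ingredients are $K$
and
\[
\tfrac12\det(S^\alpha{}_\beta),\qquad
Z^\gamma{}_\alpha Z^\delta{}_\beta K^{\alpha\beta}{}_{\gamma\delta},\qquad
T_{\beta\gamma\delta}=\Upsilon_\alpha K^\alpha{}_{\beta\rho\sigma}
Z^\rho{}_\gamma Z^\sigma{}_\delta .
\]
These involve only $\tilde\nabla$, $G$ and $\Upsilon$, so the action is
projectively invariant and generally covariant.

As in Eq.(\ref{TW}), derivatives of the diffeomorphism field enter only through
a quadratic form in the Cotton-York tensor. The cyclic identity gives
$K_{abc}K^{bac}=\frac12K_{abc}K^{abc}$, so at $S=1$ this form is
\begin{equation}
\cT=\nu^2\left(\tfrac12K_{abc}K^{abc}-K^a{}_{ac}K_b{}^{bc}\right).
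\end{equation}
It differs from the kinetic term of Eq.(\ref{TW}) by the square of the trace.

\subsection{The Second Frame and the Degrees of Freedom}

We will show that \emph{in every dimension Eq.(\ref{action}) equals a bimetric
action of the form of Eq.(\ref{HR}), up to a boundary term.} The calculation
uses the contorsion decomposition of Einstein-Cartan theory \cite{Hehl}.

Let $e^A$ be an orthonormal coframe of $g$, with spin connection $\omega$,
covariant exterior derivative $D$ and curvature $R^{AB}$. Define
\begin{equation}
f^A=S^A{}_B\,e^B,\qquad f_{ab}=\eta_{AB}f^A_af^B_b=g_{ac}(S^2)^c{}_b .
\end{equation}
Then $f$ is a Lorentzian metric, $\sqrt{-f}=\sqrt{-g}\det S$, and $S$ is the
principal square root of $g^{-1}f$. Conversely, that root is a polynomial in
$g^{-1}f$, and so is symmetric with respect to $g$. Thus $(g,P)\mapsto(g,f)$ is
an invertible change of variables without derivatives.

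Since $De^A=0$, Eq.(\ref{cotton}) gives
\begin{equation}
Df^A=\tfrac{\nu}{2}K^A{}_{DE}\,e^D\wedge e^E=\tfrac12T^A{}_{BC}\,f^B\wedge f^C .
\end{equation}
The Cotton-York tensor is therefore the torsion of $\omega$ with respect to the
new frame. The torsion-free spin connection of $f^A$ is $\omega+\Omega$, with
$\Omega_{AB}=\Omega_{ABC}f^C$ and $T_{ABC}=\Omega_{ABC}-\Omega_{ACB}$. The
solution is
\begin{equation}
\Omega_{ABC}=\tfrac12\left(T_{ABC}+T_{BCA}-T_{CAB}\right).
\label{contorsion}
\end{equation}
If $D_f$ is the derivative of $\omega+\Omega$, the curvature of $f$ is
\begin{equation}
R_f^{AB}=R^{AB}+D_f\Omega^{AB}-\Omega^A{}_C\wedge\Omega^{CB}.
\end{equation}
We take the double trace in the frame $f^A$. The first term gives
$Z^c{}_aZ^d{}_bR^{ab}{}_{cd}$, and the second gives a divergence with respect to
$f$. For the third, Eq.(\ref{contorsion}) implies
\begin{equation}
\Omega^A{}_{CA}\,\Omega^{CB}{}_B=-T_CT^C,\qquad
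\Omega_{ACB}\,\Omega^{CBA}=-\tfrac14T_{ABC}T^{ABC}-\tfrac12T_{ABC}T^{BAC}.
\end{equation}
The double trace of $\Omega^A{}_C\wedge\Omega^{CB}$ is the first of these minus
the second, which is $\cT$. Hence, up to a divergence,
\begin{equation}
\sqrt{-f}\,R(f)=\sqrt{-g}\det S\left(Z^c{}_aZ^d{}_bR^{ab}{}_{cd}-\cT\right).
\label{identity}
\end{equation}

It remains to replace the Riemann tensor by the projective curvature. With
$P=(S-1)/\nu$, Eq.(\ref{curv}) gives
\begin{align}
Z^c{}_aZ^d{}_b\left(K^{ab}{}_{cd}-R^{ab}{}_{cd}\right)
&=\tr Z\,\tr(ZP)-\tr(Z^2P)\nonumber\\
&=\frac1\nu\big[(m-1)e_1(Z)-2e_2(Z)\big],
\end{align}
and $K-R=(m-1)(e_1(S)-m)/\nu$. Using $\det S\;e_j(Z)=e_{m-j}(S)$, we obtain
\begin{align}
I&=\int d^mx\left[\kappa_1\sqrt{-g}\,R(g)+\kappa_2\sqrt{-f}\,R(f)
+\sqrt{-g}\,U(S)\right],\label{bimetric}\\
U&=-2\Lambda+\frac{\kappa_1}{\nu}(m-1)\big(e_1(S)-m\big)
+\frac{\kappa_2}{\nu}\big[(m-1)e_{m-1}(S)-2e_{m-2}(S)\big].\label{U}
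\end{align}
This is Eq.(\ref{HR}), as claimed. The terms by which the projective curvature
differs from the Riemann tensor produce exactly a potential of the kind found in
\cite{dRGT}.

It follows that the field equations for $g$ and $P$ are of second order in every
dimension. By the result of \cite{HR,HL} quoted above, \emph{for $m=4$ the action
has exactly seven degrees of freedom at the nonlinear level, with no
Boulware-Deser mode.}

One can see directly, for any $m\geq3$, how the obstruction of Section
\ref{poly} is avoided. For $S={\rm diag}(s_0,s_1,\dots,s_1)$ and $b=as_1$, the
reduced Lagrangian is
\begin{equation}
L=-n(n-1)\left(\kappa_1a^{n-2}\dot a^2
+\frac{\kappa_2\,b^{n-2}\dot b^2}{s_0}\right)+a^nU .
\end{equation}
The coefficient $N$ of Eq.(\ref{mini}) is proportional to $1/s_0$, and so is not
a polynomial in $y$. Since $U$ is affine in $s_0$, the Hamiltonian is also affine
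in $s_0$. The equation for $s_0$ is then a constraint.

In \cite{HSvS} the square root was used as the massive field of bimetric theory.
It has also been related perturbatively to the Riemannian Schouten tensor
\cite{HSvS2}, and a second frame has been obtained from a conformal gauge
connection \cite{CS}. What is added here is its identification with the
non-metricity of the TW connection, and the expression of the whole action,
including the potential, through the projective curvature.

\subsection{The Vacuum and the Mass of the Diffeomorphism Field}

The potential in Eq.(\ref{U}) is fixed by the geometry, so we must check that it
has a healthy vacuum. Let $m\ge3$. When $S$ is $c$ times the identity,
\begin{equation}
U(c)=-2\Lambda+\frac{m(m-1)}{\nu}(c-1)\left(\kappa_1+\kappa_2c^{m-2}\right).
\end{equation}
Take any Ricci-flat $g$ and $P=(c-1)g/\nu$. Then $f=c^2g$ and both Einstein
tensors vanish. The derivative of $U$ with respect to $S$ is a multiple of the
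identity, so the field equations reduce to $U(c)=U'(c)=0$. The first condition
fixes $\Lambda$. The second is
\begin{equation}
\frac{\kappa_1}{\kappa_2}=c^{m-3}\big[(m-2)-(m-1)c\big].
\label{ceq}
\end{equation}
The right side decreases strictly to zero on the interval
\begin{equation}
\frac{m-3}{m-1}<c<\frac{m-2}{m-1}.
\label{window}
\end{equation}
There is therefore exactly one root in this interval whenever
\begin{equation}
0<\frac{\kappa_1}{\kappa_2}<\left(\frac{m-3}{m-1}\right)^{m-3},
\label{range}
\end{equation}
where the upper bound is read as $1$ for $m=3$.

To find the spectrum on flat space we use the standard diagonalization
\cite{HSvS}. Put $g=\eta+h$ and $S=c+s$, so that $s=\nu p$ and
$f=c^2(\eta+h+2s/c+\cdots)$. The identity
$e_j(c+s)=\sum_i\binom{m-i}{j-i}c^{j-i}e_i(s)$ shows that
$U=w\,e_2(s)+O(s^3)$, where
\begin{equation}
w=\frac{U''(c)}{m(m-1)}
=\frac{\kappa_2}{\nu}(m-2)\,c^{m-4}\big[(m-1)c-(m-3)\big].
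\end{equation}
Let $\tilde\kappa=\kappa_2c^{m-2}$. The two Einstein-Hilbert terms give
$-\frac12\kappa_1h\cdot\sE h-\frac12\tilde\kappa\,(h+2s/c)\cdot\sE(h+2s/c)$.
With $h'=h+2\tilde\kappa s/\big(c(\kappa_1+\tilde\kappa)\big)$, the quadratic
Lagrangian becomes
\begin{equation}
\cL^{(2)}=-\frac{\kappa_1+\tilde\kappa}{2}\,h'\cdot\sE h'
-\frac{2\kappa_1\tilde\kappa}{c^2(\kappa_1+\tilde\kappa)}\,s\cdot\sE s
-\frac w2\left(s_{ab}s^{ab}-(\tr s)^2\right).
\end{equation}
This is a massless graviton and a Fierz-Pauli field, both with the correct sign.
Comparison with Eq.(\ref{FP}) gives
$M^2=wc^2(\kappa_1+\tilde\kappa)/(2\kappa_1\tilde\kappa)$. Using Eq.(\ref{ceq}),
\begin{equation}
M^2=\frac{(m-2)^2\,(1-c)\,\big[(m-1)c-(m-3)\big]}{2\nu\,\big[(m-2)-(m-1)c\big]}.
\label{mass}
\end{equation}
For $\nu>0$ this is positive throughout the interval in Eq.(\ref{window}).
Thus, \emph{for every $m\ge3$, every $\nu>0$ and all couplings in the range of
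Eq.(\ref{range}), a suitable $\Lambda$ gives a Minkowski vacuum with no ghost
and no tachyon.} Every Ricci-flat metric is an exact solution of the same
theory.

\section{Two and Four Dimensions}

For $m=2$ the Lorentz algebra is abelian. Then
$\Omega^A{}_C\wedge\Omega^{CB}=0$, and so $\cT=0$. Antisymmetry in $c,d$ gives
$\det S\,Z^c{}_aZ^d{}_bK^{ab}{}_{cd}=K$. Eq.(\ref{action}) reduces to the
projective Einstein-Hilbert action, with coefficient $\kappa_1+\kappa_2$. The
Polyakov metric has $g_{\theta\theta}=0$, $g_{\theta\tau}=\frac12$ and
$g_{\tau\tau}=h_{\tau\tau}$. Its determinant is constant, so $P_{ab}=\cD_{ab}$.
Dropping the total derivative $\sqrt{-g}R$ and the constant term,
\begin{equation}
I=-2(\kappa_1+\kappa_2)\int d\theta\,d\tau
\left(\cD_{\theta\theta}\,h_{\tau\tau}-\cD_{\theta\tau}\right).
\end{equation}
The first term is the coupling to the coadjoint element \cite{RR}, and the second
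does not involve $h_{\tau\tau}$. The geometric derivation of this coupling in
\cite{BR} is thus retained. In this dimension $\cD_{ab}$ has no kinetic term and
must be read as a background field.

For $m=4$ the conditions for a healthy vacuum with $\nu>0$ become
\begin{equation}
\frac13<c<\frac23,\qquad \frac{\kappa_1}{\kappa_2}=c\,(2-3c),\qquad
\Lambda=-\frac{12\,\kappa_2\,c\,(1-c)^2}{\nu}.
\end{equation}
Newton's constant and the mass of the diffeomorphism field are
\begin{equation}
\frac{1}{16\pi G_N}=\kappa_1+\tilde\kappa=2\kappa_2\,c\,(1-c),\qquad
M^2=\frac{2(1-c)(3c-1)}{\nu\,(2-3c)}.
\end{equation}
For example, $\kappa_2=4\kappa_1$ gives $c=\frac12$ and $M^2=1/\nu$. The Compton
wavelength of the diffeomorphism field is then the length scale $\sqrt\nu$ of
the Thomas cone.

\section{Conclusion}

The projective Gauss-Bonnet action has a ghost on its flat vacuum because the
trace of the diffeomorphism field removes the Einstein-Hilbert term. The same
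mechanism affects every parity-even function of the projective curvature.
Polynomial two-derivative actions with a repaired linear spectrum acquire an
extra nonlinear mode. Both difficulties are avoided by contracting the curvature
with the inverse of the non-metricity of the TW connection. The resulting action
keeps the fields, the symmetries, the second-order equations and the Polyakov
coupling of \cite{BR}. It also has a positive Newton constant, a vacuum free of
ghosts and tachyons, and in four dimensions the correct nonlinear number of
degrees of freedom.

The nonlinear count rests on the published analysis of bimetric theory in four
dimensions. For other $m\geq3$ we have the linear spectrum and the constraint of
\cite{HiR}, and we have not repeated the full Dirac analysis. We have not shown
that the action is unique, or that all of its backgrounds are stable. Ghost-free
dynamics in two dimensions, and a ghost-free action with an independent
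projective class, are not supplied by this construction. In four dimensions, the
proposal of \cite{BR} that the diffeomorphism field contributes to dark energy
and dark matter can now be studied in the definite bimetric model of
Eq.(\ref{U}).

\end{document}
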